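\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\BQH}{BQH}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\G}{G}
\newcommand{\Db}{\mathbf D^{\mathrm b}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
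\newcommand{\eu}{\mathrm e}

\begin{document}

\title[On a conjecture of Kuznetsov and Smirnov]{On the quantum cohomology of Fano varieties of lines and a conjecture of Kuznetsov and Smirnov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the Kuznetsov--Smirnov refinement of Dubrovin's conjecture, already in Picard rank one. The counterexamples are the varieties of lines on smooth intersections of two quadrics of even dimension at least six. We show that their big quantum cohomology is generically semisimple and compute the lengths of the two parts of their quantum spectrum. Every rectangular Lefschetz collection invariant under automorphisms turns out to be shorter than the spectrum predicts. We also give counterexamples of every Fano index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dubrovin's conjecture \cite{Du} states that the derived category $\Db(X)$ of a smooth Fano variety has a full exceptional collection exactly when the \textsf{big quantum cohomology} $\BQH(X)$ is generically semisimple. It says nothing about the shape of the collection. Kuznetsov and Smirnov \cite{KS20,KS21} proposed to read off that shape from the \textsf{small quantum cohomology} $\QH(X)$.

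We need some notation to state their proposal. Let $m$ be the index of $X$ and write $\omega_X=\cO(-m)$. An exceptional collection $E_1,\dots,E_k$ \textsf{extends to a rectangular Lefschetz collection} if
\begin{equation}\label{eq:rect}
E_1,\dots,E_k;\ E_1(1),\dots,E_k(1);\ \dots;\ E_1(m-1),\dots,E_k(m-1)
\end{equation}
is exceptional. Let $\QH_{\rm can}(X)$ be the small quantum cohomology with all quantum parameters equal to $1$, and let $\QS_X$ be its spectrum. The anticanonical class is a function on this finite scheme. We write $\QS_X^\times$ for the locus where it is invertible and $\QS^\circ_X$ for the complement.

\begin{conjecture}[{\cite[Conjecture 1.3(1)]{KS21}}]\label{conj:KS}
Let $X$ be a Fano variety of index $m$ such that $\BQH(X)$ is generically semisimple, and put $k=\operatorname{length}(\QS^\times_X)/m$. Then $\Db(X)$ contains an $\Aut(X)$-invariant exceptional collection $E_1,\dots,E_k$ that extends to a rectangular Lefschetz collection.
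\end{conjecture}

The other two parts of \cite[Conjecture 1.3]{KS21} describe the orthogonal to \eqref{eq:rect} in terms of $\QS^\circ_X$. We call a collection \textsf{invariant} under a group if each element of the group takes each member of the collection to a shift of a member. The collections constructed in \cite{KS21} are invariant in this sense.

The evidence for the conjecture comes mainly from homogeneous spaces. Perrin and Smirnov \cite{PS} found ADE singularities in $\QS^\circ_X$ for coadjoint varieties and proved that their big quantum cohomology is generically semisimple. The matching invariant collections in types $\mathrm A$ and $\mathrm D$ are constructed in \cite{KS21}. Of the general conjectures discussed in \cite{PS}, the semisimplicity and regularity of $\BQH(\mathrm G/\mathrm P)$ have since been proved in \cite{LLYZ}, and the existence of a full exceptional collection on $\mathrm G/\mathrm P$ in \cite{SK}. In this paper we show that Conjecture \ref{conj:KS} is false.

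\subsection{Statements of results}

We work over $\C$. For $l\ge1$ and distinct $\lambda_1,\dots,\lambda_l\in\C$, put
\begin{equation}\label{eq:Y}
Y_l=\Big\{\sum_{i=1}^l w_i^2=\sum_{i=1}^l\lambda_iw_i^2=0\Big\}\subset\bP^{l-1},
\end{equation}
and let $F_l\subset\G(2,l)$ be the variety of lines on $Y_l$. Every smooth intersection of two quadrics has the form \eqref{eq:Y}. For odd $N$, the group
\[
\Gamma=\{\varepsilon\in\{\pm1\}^N\mid\varepsilon_1\cdots\varepsilon_N=1\}
\]
acts on $Y_N$ and $F_N$ by changing the signs of the coordinates.

Fix an odd integer $m\ge3$ and set
\[
N=m+6,\qquad F=F_N.
\]
Then $F$ is a smooth Fano variety of dimension $2m+2$, Picard rank one and index $m$ (Lemma \ref{lem:fano}). We denote its Pl\"ucker class by $h$. Our first result checks the hypothesis of the conjecture.

\begin{theorem}\label{thm:ss}
The ring $\BQH(F)$ is generically semisimple.
\end{theorem}

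The second result determines the number $k$.

\begin{theorem}\label{thm:spectrum}
Put $\gamma_j=(-1)^j\big(2\cos\frac{\pi j}{m+2}\big)^{m+2}$.
\begin{enumerate}
\item The characteristic polynomial of $h$ on the subalgebra $\QH_{\rm can}(F)^\Gamma$ is
\[
T^3\,(T^m+16)^2\prod_{j=1}^{(m+1)/2}(T^m+16\gamma_j).
\]
\item We have
\[
\operatorname{length}(\QS_F^\times)=m\cdot\frac{3m+17}{2},\qquad
\operatorname{length}(\QS_F^\circ)=3+2N+\binom N2.
\]
\end{enumerate}
\end{theorem}

The main result is that the predicted collection does not exist.

\begin{theorem}\label{thm:main}
Any $\Gamma$-invariant exceptional collection in $\Db(F)$ that extends to a rectangular Lefschetz collection has length at most
\begin{equation}\label{eq:bound}
m+5+2\lfloor 3/m\rfloor<\frac{3m+17}2.
\end{equation}
Hence Conjecture \ref{conj:KS} fails for the variety of lines on every smooth intersection of two quadrics of even dimension at least $6$.
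\end{theorem}

The conjecture therefore fails for all choices of the $\lambda_i$, and the gap grows linearly with the index. Table \ref{table} lists the first cases.

\begin{table}[h!]
\centering
\begin{tabular}{cccccc}
\hline
$m$ & $\dim F$ & $\dim H^*(F)$ & $\operatorname{length}(\QS^\circ_F)$ & predicted $k$ & upper bound\\
\hline
$3$ & $8$ & $96$ & $57$ & $13$ & $10$\\
$5$ & $12$ & $160$ & $80$ & $16$ & $10$\\
$7$ & $16$ & $240$ & $107$ & $19$ & $12$\\
\hline
\end{tabular}
\smallskip
\caption{The first three counterexamples}\label{table}
\end{table}

In higher Picard rank there are simpler examples, and they cover every index.

\begin{theorem}\label{thm:index}
For every $m\ge1$ there is a Fano variety $X$ of index $m$ with $\BQH(X)$ generically semisimple and $\QS_X^\circ=\varnothing$ for which Conjecture \ref{conj:KS} fails.
\end{theorem}

\subsection{What the examples leave open}

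What fails is the invariance of the collection. Kuznetsov and Smirnov themselves point out that their mirror symmetry heuristics may not justify this requirement. Our results do not decide Dubrovin's conjecture, and they do not decide Conjecture \ref{conj:KS} for homogeneous spaces. They also do not refute the weaker statement in which only the subcategory $\langle E_1,\dots,E_k\rangle$ has to be invariant. In Section \ref{sec:repair} we give a stronger hypothesis on $\BQH(X)$ under which our obstruction disappears.

\subsection{Relation to earlier work}

It is well known that an invariant exceptional collection gives a permutation representation in cohomology; see for example \cite{CT}. We combine this with the fact that a rectangular collection gives $m$ copies of the same representation. The cohomology of $F$ with its monodromy action was determined in \cite{CVX}; we compute the action of $\Gamma$ directly. The relation between $F_l$ and the Hilbert square of $Y_l$ is the analogue of the relation of Galkin and Shinder \cite{GS} for cubics; see \cite{B+} for decompositions of Fano schemes of two quadrics. Generic semisimplicity for $Y_N$ itself is due to Hu \cite{Hu}. Our proof of Theorem \ref{thm:ss} uses the decomposition theorems of \cite{Ir,IK} in the way introduced in \cite{KKPY}. The proof of Theorem \ref{thm:spectrum} starts from the abelian/nonabelian correspondence \cite{CKS,We}.

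\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the general facts we use. In Section \ref{sec:geometry} we prove Theorem \ref{thm:ss} and describe $H^*(F)$ as a representation of $\Gamma$. Section \ref{sec:small} contains the proof of Theorem \ref{thm:spectrum}. Theorems \ref{thm:main} and \ref{thm:index} are proved in Section \ref{sec:counter}. Section \ref{sec:repair} proposes a corrected conjecture.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}

Cohomology has complex coefficients, and a class in $H^{2d}$ has degree $d$. We write $\eu(X)$ for the topological Euler characteristic and $\star$ for the small quantum product. The algebra $\QH_{\rm can}(X)$ of a Fano variety of index $m$ is graded by $\Z/m$. Hence, on any graded subspace stable under multiplication by $-K_X$, the non-zero eigenvalues of $-K_X$ form free $\mu_m$-orbits, with multiplicities constant along each orbit.

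\subsection{Semisimplicity and the Grothendieck ring}

For a smooth projective variety $X$, consider the big quantum product on $H^*(X)$ at the geometric generic point of the space of Novikov and even deformation parameters. Let $\nu(X)$ be the number of one-dimensional factors of this algebra. Then $\BQH(X)$ is generically semisimple if $\nu(X)=\dim H^*(X)$.

The main theorems of \cite{Ir} and \cite{IK} give the following decompositions of big quantum $D$-modules, and hence of big quantum cohomology algebras, after an extension of scalars and an invertible formal change of variables. The blow-up of $X$ along a smooth subvariety $Z$ of codimension $r$ decomposes into $X$ and $r-1$ copies of $Z$. The projectivization of a vector bundle $V$ of rank $r$ on $X$ decomposes into $r$ copies of $X$. In particular (see also \cite{KKPY}),
\begin{equation}\label{eq:nu}
\nu(\operatorname{Bl}_ZX)=\nu(X)+(r-1)\nu(Z),\qquad \nu(\bP(V))=r\,\nu(X).
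\end{equation}
Let $\bL$ be the class of the affine line in the Grothendieck ring $K_0(\mathrm{Var})$.

\begin{lemma}\label{lem:motivic}
Let $X$ be smooth and projective. If $\bL^s[X]\in\Z[\bL]$ for some $s\ge0$, then $H^{\rm odd}(X)=0$ and $\BQH(X)$ is generically semisimple.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor of a blow-up. By \eqref{eq:nu} we have $\nu(\operatorname{Bl}_ZX)-\nu(E)=\nu(X)-\nu(Z)$. By Bittner's presentation \cite{Bi}, $\nu$ extends to an additive map $K_0(\mathrm{Var})\to\Z$. The equality $\nu(X\times\bP^1)=2\nu(X)$ shows that $\nu(\bL x)=\nu(x)$ for all $x$.

Write $\bL^s[X]=P(\bL)$. Then $\nu(X)=P(1)$. The Poincar\'e polynomial of $X$ is $t^{-2s}P(t^2)$, so $H^{\rm odd}(X)=0$ and $\dim H^*(X)=P(1)$.
\end{proof}

\subsection{Invariant collections}

\begin{lemma}\label{lem:perm}
Let a finite group $G$ act on a Fano variety $X$ of index $m$. Let $E_1,\dots,E_k$ be a $G$-invariant exceptional collection that extends to a rectangular Lefschetz collection. Then $H^*(X)$ contains $P^{\oplus m}$ for some permutation representation $P$ of $G$ of dimension $k$.
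\end{lemma}

\begin{proof}
Shift each $E_i$ so that its top cohomology sheaf is in degree $0$. Then $G$ permutes the isomorphism classes of the $E_i$. The Gram matrix of \eqref{eq:rect} for the Euler form is unitriangular. By the Riemann--Roch theorem, the $km$ classes $\operatorname{ch}(E_i(j))$ are therefore linearly independent. Let $P$ be the span of the $\operatorname{ch}(E_i)$. The class $c_1(\cO(1))=-K_X/m$ is $G$-invariant, so each subspace $P\cdot\operatorname{ch}(\cO(j))$ is isomorphic to $P$.
\end{proof}

\section{Geometry of the variety of lines}\label{sec:geometry}

Let $\cU$ be the tautological subbundle on $\G(2,N)$, and let $x_1,x_2$ be the Chern roots of $\cU^\vee$. Put $h=x_1+x_2$ and $p=x_1x_2$. The variety $F$ is the zero locus of a section of $(\Sym^2\cU^\vee)^{\oplus2}$. This bundle has first Chern class $6h$ and top Chern class $16p^2h^2$. We denote the embedding by $i\colon F\to\G(2,N)$.

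\begin{lemma}\label{lem:fano}
The variety $F$ is a smooth Fano variety of dimension $2m+2$, Picard rank one and index $m$.
\end{lemma}

\begin{proof}
By \cite{Re}, $F$ is smooth of the expected dimension $2N-10$. Adjunction gives $-K_F=(N-6)h$. By \cite[Th\'eor\`eme 3.4]{DM}, the map $i^*\colon H^j(\G(2,N))\to H^j(F)$ is bijective for $j<N-5$. So $F$ is connected and has Picard rank one. Finally, $Y_N$ contains a plane. A pencil of lines in that plane is a curve of degree one on $F$, so $h$ is primitive.
\end{proof}

\subsection{Classes in the Grothendieck ring}

Let $(Q_t)_{t\in\bP^1}$ be the pencil of quadrics defining $Y_l$. It has $l$ singular members, each of corank one. Put
\[
\cQ_l=\{(w,t)\mid w\in Q_t\},\qquad \cL_l=\{(\ell,t)\mid\ell\text{ is a line on }Q_t\}.
\]

\begin{lemma}\label{lem:relations}
For $l\ge5$ the following equalities hold in $K_0(\mathrm{Var})$:
\begin{align}
\bL[Y_l]&=[\cQ_l]-[\bP^{l-1}],\label{eq:classY}\\
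\bL^2[F_l]&=[\Sym^2Y_l]+([\bP^{l-4}]-1)[Y_l]-[\cL_l].\label{eq:classF}
\end{align}
\end{lemma}

\begin{proof}
The first equality holds because $\cQ_l$ is the blow-up of $\bP^{l-1}$ along $Y_l$.

For the second, consider the Hilbert square $Y_l^{[2]}$. Its class is $[\Sym^2Y_l]+([\bP^{l-4}]-1)[Y_l]$. Each subscheme of length two spans a line $\ell$. If $\ell\not\subset Y_l$, then $\ell$ lies on exactly one $Q_t$. Conversely, a pair $(\ell,t)\in\cL_l$ with $\ell\not\subset Y_l$ gives the subscheme $\ell\cap Y_l$ of length two. The loci where $\ell\subset Y_l$ are a Zariski locally trivial $\bP^2$-bundle over $F_l$ in $Y_l^{[2]}$, and $F_l\times\bP^1$ in $\cL_l$. Hence $[Y_l^{[2]}]-[\bP^2][F_l]=[\cL_l]-[\bP^1][F_l]$.
\end{proof}

\begin{proposition}\label{prop:ss}
For odd $l\ge5$, the varieties $Y_l$ and $F_l$ have no odd cohomology, and their big quantum cohomology is generically semisimple.
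\end{proposition}

\begin{proof}
A smooth quadric and its variety of lines have Bruhat decompositions. On a cone over a smooth quadric $Q$, the lines through the vertex are parametrized by $Q$. The other lines form a vector bundle of rank two over the variety of lines on $Q$. Hence all closed fibres of $\cQ_l$ and $\cL_l$ over $\bP^1$ have classes in $\Z[\bL]$.

By Tsen's theorem, a non-degenerate quadratic form of odd rank over $\C(t)$ is similar to the split form. So both families are trivial over a dense open subset of $\bP^1$, and $[\cQ_l],[\cL_l]\in\Z[\bL]$. By \eqref{eq:classY}, $\bL[Y_l]\in\Z[\bL]$.

The operation $\Sym^2$ is well defined on $K_0(\mathrm{Var})$. It satisfies $\Sym^2(x+y)=\Sym^2x+xy+\Sym^2y$ and $\Sym^2(\bL x)=\bL^2\Sym^2x$ \cite[Lemma 4.4]{Go}. In particular it preserves $\Z[\bL]$, and so $\bL^2[\Sym^2Y_l]\in\Z[\bL]$. Now \eqref{eq:classF} gives $\bL^4[F_l]\in\Z[\bL]$, and we apply Lemma \ref{lem:motivic}.
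\end{proof}

This proves Theorem \ref{thm:ss}.

\begin{lemma}\label{lem:euler}
If $l$ is even, then $\eu(Y_l)=\eu(F_l)=0$. If $l$ is odd, then
\[
\eu(Y_l)=2(l-1),\qquad \eu(F_l)=2(l-1)(l-3).
\]
\end{lemma}

\begin{proof}
For $l\le4$, the variety $Y_l$ is empty, consists of four points or is an elliptic curve, and $F_l$ is empty. The formulas hold in these cases.

Let $l\ge5$, and put $r=\lfloor l/2\rfloor$ and $r'=\lfloor(l-1)/2\rfloor$. A smooth $Q_t$ has Euler characteristic $2r$, and its variety of lines has Euler characteristic $2r(r-1)$. For a singular $Q_t$ these numbers are $2r'+1$ and $2r'+2r'(r'-1)=2r'^2$. There are $l$ singular fibres, so
\[
\big(\eu(\cQ_l),\eu(\cL_l)\big)=\begin{cases}(l,\ 0)&\text{if }l=2r,\\ (3l-2,\ 8r^2-2r)&\text{if }l=2r+1.\end{cases}
\]
By \eqref{eq:classY}, $y=\eu(Y_l)$ equals $0$ or $4r$ respectively. By \eqref{eq:classF}, $\eu(F_l)=\frac12y(y+1)+(l-4)y-\eu(\cL_l)$, which equals $0$ or $8r(r-1)$ respectively.
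\end{proof}

\subsection{The action of $\Gamma$}

Let $\chi_a$ be the character $\varepsilon\mapsto\varepsilon_a$ of $\Gamma$. For odd $N\ge5$, the characters $1$, $\chi_a$ and $\chi_a\chi_b$ with $a<b$ are pairwise distinct.

\begin{proposition}\label{prop:characters}
For odd $N\ge5$ there are isomorphisms of representations
\begin{align*}
H^*(Y_N)&\simeq 1^{\oplus(N-2)}\oplus\bigoplus_a\chi_a,\\
H^*(F_N)&\simeq 1^{\oplus\binom{N-3}2}\oplus\bigoplus_a\chi_a^{\oplus(N-4)}\oplus\bigoplus_{a<b}\chi_a\chi_b.
\end{align*}
\end{proposition}

\begin{proof}
Let $\varepsilon\in\Gamma$ have exactly $j$ entries equal to $1$. Then $j$ is odd. The two eigenspaces of $\varepsilon$ are orthogonal for both quadratic forms. Hence the fixed loci are
\[
Y_N^\varepsilon=Y_j\sqcup Y_{N-j},\qquad F_N^\varepsilon=F_j\sqcup F_{N-j}\sqcup(Y_j\times Y_{N-j}),
\]
where $Y_0=F_0=\varnothing$. By the Lefschetz formula and Lemma \ref{lem:euler}, the traces of $\varepsilon$ on $H^*(Y_N)$ and $H^*(F_N)$ are $2(j-1)$ and $2(j-1)(j-3)$.

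Put $\sigma=\sum_a\varepsilon_a=2j-N$. The traces on the right-hand sides are $N-2+\sigma=2(j-1)$ and
\[
\binom{N-3}2+(N-4)\sigma+\frac{\sigma^2-N}2=\frac{(\sigma+N-4)^2}2-2=2(j-1)(j-3).\qedhere
\]
\end{proof}

We return to $N=m+6$ and put
\begin{equation}\label{eq:rho}
\rho=\dim H^*(F)^\Gamma=\binom{m+3}2=\frac{m(m+5)}2+3.
\end{equation}

\begin{lemma}\label{lem:ambient}
We have $H^*(F)^\Gamma=i^*H^*(\G(2,N))$, and $i_*$ is injective on this space. In particular, $i^*\varphi=0$ if and only if $p^2h^2\varphi=0$ in $H^*(\G(2,N))$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts trivially on $H^*(\G(2,N))$, so the image of $i^*$ is invariant. It suffices to show that $i_*i^*$, which is multiplication by $16p^2h^2$, has rank $\rho$.

The class $p^2$ is the class of $\G(2,m+4)\subset\G(2,N)$. Restriction to this subvariety is surjective and pushforward from it is injective. So we need the rank of $h^2$ on $H^*(\G(2,m+4))$. By the hard Lefschetz theorem, the dimension of its kernel is the sum of the Betti numbers in degrees $m+1$ and $m+2$. Both equal $(m+3)/2$. Hence the rank is $\binom{m+4}2-(m+3)=\rho$.
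\end{proof}

\begin{lemma}\label{lem:string}
The $\chi_a$-isotypic component of $H^*(F)$ has a basis $v,hv,\dots,h^{m+1}v$, where $\deg v=(m+1)/2$.
\end{lemma}

\begin{proof}
The powers of the hyperplane class span $H^*(Y_N)^\Gamma$. Hence $\chi_a$ is represented by a non-zero primitive class $\alpha$ of middle degree $(m+3)/2$.

Let $\pi\colon\bP(\cU|_F)\to F$ and $f\colon\bP(\cU|_F)\to Y_N$ be the projections of the universal line, and let $\eta$ be the pullback of the hyperplane class of $Y_N$. The variety $Y_N$ is covered by lines, so $f$ is surjective and $f^*\alpha\neq0$. Write $f^*\alpha=\eta\,\pi^*v+\pi^*v'$. Since $\alpha$ is primitive, $\eta f^*\alpha=0$. If $v=0$, this gives $\eta\,\pi^*v'=0$ and hence $v'=0$, a contradiction.

So $v=\pi_*f^*\alpha$ is a non-zero class of degree $(m+1)/2$ with character $\chi_a$. By the hard Lefschetz theorem $h^{m+1}v\ne0$. The component has dimension $N-4=m+2$, and the claim follows.
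\end{proof}

\section{Small quantum cohomology}\label{sec:small}

In this section we keep the quantum parameter $q$, which has degree $m$. We put
\[
K=\C(q),\qquad \beta=-16q,\qquad
\Pi(T)=T^3(T^m-\beta)^2\prod_{j=1}^{(m+1)/2}(T^m-\beta\gamma_j).
\]
By \eqref{eq:rho}, $\deg\Pi=\rho$.

\subsection{An auxiliary algebra}

For a polynomial or power series $f(x_1,x_2)$ put
\[
\partial f=\frac{f(x_1,x_2)-f(x_2,x_1)}{x_1-x_2}.
\]
Then $s_j=\partial(x_1^{j+1})$ is the complete symmetric polynomial of degree $j$, and
\[
s_j=\sum_{n}(-1)^n\binom{j-n}{n}h^{j-2n}p^n.
\]
Write $m+3=2r$ and $c=r+1$. Modulo $h^2$ we have $s_{m+3}\equiv(-p)^r$ and $s_{m+4}\equiv ch(-p)^r$. Hence
\[
\psi_0=(s_{m+4}-c\,h\,s_{m+3})/h^2
\]
is a polynomial in $h$ and $p$ of degree $m+2$. Define $B=K[h,p]/(R_1,R_2)$, where
\begin{equation}\label{eq:R}
R_1=s_{m+3}-\beta h^3,\qquad R_2=\psi_0-\beta(s_2-ch^2).
\end{equation}

\begin{lemma}\label{lem:B}
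The map $T\mapsto h$ induces an isomorphism $K[T]/(\Pi)\simeq B$.
\end{lemma}

\begin{proof}
The ideal $(s_{m+3},\psi_0)$ contains $s_{m+3}$ and $s_{m+4}$, which are the relations of $H^*(\G(2,m+4))$. So it has finite colength. Since $\deg p=2$, this colength is $(m+3)(m+2)/2=\rho$. The two generators are the leading forms of $R_1$ and $R_2$, so $\dim_KB\le\rho$. It remains to show that $\Pi$ divides the minimal polynomial of $h$.

\smallskip\noindent\emph{The factor $T^3$.}
We work in $K[[h,p]]$. Since $s_2=h^2-p$, we have $R_2\equiv\beta p$ modulo $(h,p)^2$. Hence $R_2=0$ determines $p$ as an element of $h^2K[[h]]$. After this substitution $s_{m+3}$ is divisible by $h^{m+3}$, and $R_1$ is $h^3$ times a unit. So $B$ surjects onto $K[h]/(h^3)$.

\smallskip
For the other factors we use the identity
\[
h^2R_2=(s_{m+4}-\beta h^2s_2)-chR_1.
\]
Suppose that $x_1,x_2$ are elements of a $K$-algebra such that $h=x_1+x_2$ and $x_1-x_2$ are invertible and
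\begin{equation}\label{eq:bethe}
x_n^2(x_n^{m+2}-\beta h^2)=0\qquad(n=1,2).
\end{equation}
Then $s_{m+3}=\beta h^2s_1$ and $s_{m+4}=\beta h^2s_2$. Hence $R_1=R_2=0$, and we obtain a homomorphism from $B$ to this algebra.

\smallskip\noindent\emph{The factor $(T^m-\beta)^2$.}
Let $u\in\overline K$ satisfy $u^m=\beta$. In $\overline K[\epsilon]/(\epsilon^2)$, the elements $x_1=u+\frac2m\epsilon$ and $x_2=\epsilon$ solve \eqref{eq:bethe}. Their sum $h=u+\frac{m+2}m\epsilon$ has minimal polynomial $(T-u)^2$.

\smallskip\noindent\emph{The factors $T^m-\beta\gamma_j$.}
Let $\zeta=\exp(2\pi\sqrt{-1}\,j/(m+2))$. For any $x_1\in\overline K$ with $x_1^m=\beta(1+\zeta)^2$, the pair $(x_1,\zeta x_1)$ solves \eqref{eq:bethe}. The resulting values of $h$ are all the solutions of $h^m=\beta(1+\zeta)^{m+2}=\beta\gamma_j$.

\smallskip
These factors are pairwise coprime. Indeed, the $|\gamma_j|$ are non-zero and distinct. The equality $|\gamma_j|=1$ forces $j=(m+2)/3$, which is odd, and then $\gamma_j=-1$.
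\end{proof}

\subsection{The mirror theorem}

Let $\mathcal H=H^*(F)^\Gamma\otimes\C(z)((q))$, with the operator $D=zq\,\partial/\partial q+(h\cup)$. The fundamental solution of the small quantum differential equation is a $\C(z)((q))$-linear automorphism $S$ of $\mathcal H$ such that
\begin{equation}\label{eq:S}
D(S\alpha)=S(h\star\alpha)\qquad\text{for }\alpha\in H^*(F)^\Gamma.
\end{equation}
The element $J=S(1)$ is the small $J$-function of $F$, without its exponential prefactor.

For $d=(d_1,d_2)\in\Z_{\ge0}^2$ put $|d|=d_1+d_2$, $y_n=x_n+d_nz$ and
\[
C_d=\frac{\prod_{n=1}^{2d_1}(2x_1+nz)^2\ \prod_{n=1}^{|d|}(h+nz)^2\ \prod_{n=1}^{2d_2}(2x_2+nz)^2}{\prod_{n=1}^{d_1}(x_1+nz)^N\ \prod_{n=1}^{d_2}(x_2+nz)^N}.
\]
We expand $C_d$ as a power series in $x_1,x_2$. For a symmetric polynomial $\varphi(x_1,x_2)$ with coefficients in $\C[z]$, define
\[
I_\varphi=i^*\sum_{d}(-q)^{|d|}\,\varphi(y_1,y_2)\,\frac{y_1-y_2}{x_1-x_2}\,C_d\ \in\ \mathcal H.
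\]
This makes sense because the coefficient of each power of $q$ is a symmetric power series in $x_1,x_2$. We have
\begin{equation}\label{eq:DI}
DI_\varphi=I_{h\varphi},\qquad I_\varphi\equiv i^*\varphi\pmod q.
\end{equation}

The abelian/nonabelian correspondence for homogeneous bundles on Grassmannians (\cite[Section 6]{CKS}, \cite{We}) identifies $i_*I_1$ with $i_*J$ up to the mirror transformation. Since $\deg q=m\geq3$, we have $I_1=1+O(z^{-3})$, and this transformation is trivial. By Lemma \ref{lem:ambient},
\begin{equation}\label{eq:mirror}
J=I_1.
\end{equation}

\begin{lemma}\label{lem:recursion}
Let $f\in\C[x_1,x_2]$ be such that $\partial(x_1^{m+4}f)=h^2\psi$ for a polynomial $\psi$. Put
\[
\theta=\partial\big((2x_1+z)^2f(x_1+z,x_2)\big).
\]
Then $I_\psi=-4qI_\theta$.
\end{lemma}

\begin{proof}
For any $g$, the element $\partial(x_1^Ng)$ lies in the ideal $(s_{N-1},s_N)$, so it vanishes on $\G(2,N)$. Since $N=m+6$, we have $p^2\,\partial(x_1^{m+4}g)=\partial(x_1^Nx_2^2g)$. Lemma \ref{lem:ambient} then gives
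\begin{equation}\label{eq:vanish}
i^*\psi=0,\qquad i^*\partial(x_1^{m+4}g)=0\quad\text{for all }g.
\end{equation}
In particular the constant term of $I_\psi$ is zero.

Let $n\ge1$. For $|d|=n$, the element $y_1+y_2=h+nz$ is invertible. Hence the coefficient of $(-q)^n$ in $I_\psi$ is
\begin{equation}\label{eq:coefficient}
i^*\partial\sum_{|d|=n}\frac{y_1^{m+4}f(y_1,y_2)\,C_d}{(y_1+y_2)^2}.
\end{equation}
The term with $d_1=0$ contributes nothing, by \eqref{eq:vanish}. For the other terms we use the identity
\[
\frac{(y_1+z)^{m+4}}{(y_1+y_2+z)^2}\,C_{(d_1+1,d_2)}=4(2y_1+z)^2\,C_{(d_1,d_2)},
\]
which follows from the definition of $C_d$. After shifting $d_1$, the expression \eqref{eq:coefficient} becomes
\[
4\,i^*\partial\sum_{|d|=n-1}(2y_1+z)^2f(y_1+z,y_2)\,C_d.
\]
This is four times the coefficient of $(-q)^{n-1}$ in $I_\theta$.
\end{proof}

\subsection{The invariant part}

Let $A$ be the localization of $K[z]$ at the ideal $(z)$. It is a discrete valuation ring contained in $\C(z)((q))$. By a \textsf{lattice} we mean a finitely generated $A$-submodule $M\subset\mathcal H$ with $DM\subset M$. Such a module is free, and $D$ induces a $K$-linear operator on $M/zM$. Let $P_M\in K[T]$ be its characteristic polynomial.

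\begin{lemma}\label{lem:lattice}
If $M\subset M'$ are lattices of the same rank, then $P_M=P_{M'}$.
\end{lemma}

\begin{proof}
Using the intermediate lattices $M+z^nM'$, we reduce to the case $zM'\subset M$. There are exact sequences
\[
0\to zM'/zM\to M/zM\to M/zM'\to0,\qquad 0\to M/zM'\to M'/zM'\to M'/M\to0
\]
compatible with $D$. Multiplication by $z$ commutes with $D$ and identifies $M'/M$ with $zM'/zM$.
\end{proof}

\begin{proposition}\label{prop:charpoly}
The characteristic polynomial of $h\star$ on $H^*(F)^\Gamma\otimes K$ is $\Pi$.
\end{proposition}

\begin{proof}
Let $M$ be the $A$-span of all the $I_\varphi$. It is stable under $D$ by \eqref{eq:DI}. Let $\varphi\in\C[h,p]$ be homogeneous. We apply Lemma \ref{lem:recursion} in two cases:
\[
\begin{array}{lll}
f=\varphi h^2, & \psi=\varphi s_{m+3}, & \theta\equiv4\varphi h^3\pmod z;\\[3pt]
f=\varphi\,(x_1-ch),\quad & \psi=\varphi\psi_0,\quad & \theta\equiv4\varphi\,(s_2-ch^2)\pmod z.
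\end{array}
\]
In both cases $\theta$ has smaller degree in $x_1,x_2$ than $\psi$. The ideal $(s_{m+3},\psi_0)$ has finite colength, so induction on the degree shows that $M$ is finitely generated. Thus $M$ is a lattice.

The same two relations show that the $K$-linear surjection $K[h,p]\to M/zM$, $\varphi\mapsto I_\varphi$, kills the ideal generated by \eqref{eq:R}. We obtain a surjection $B\to M/zM$ that takes multiplication by $h$ to $D$. By \eqref{eq:DI} and Lemma \ref{lem:ambient}, the rank of $M$ is at least $\rho=\dim_KB$. Hence this surjection is an isomorphism, and Lemma \ref{lem:B} gives $P_M=\Pi$.

By Lemma \ref{lem:B}, the powers of $h$ span $B$. By Nakayama's lemma, the elements $D^nI_1$ therefore generate $M$. Now put $M'=S(H^*(F)^\Gamma\otimes A)$. By \eqref{eq:S}, this is a lattice of rank $\rho$, and $P_{M'}$ is the characteristic polynomial of $h\star$. It contains $I_1$ by \eqref{eq:mirror}, so $M\subset M'$. We conclude by Lemma \ref{lem:lattice}.
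\end{proof}

\subsection{Proof of Theorem \ref{thm:spectrum}}

Part (1) follows from Proposition \ref{prop:charpoly} by setting $q=1$, which we do from now on. Since $1\in H^*(F)^\Gamma$, the Cayley--Hamilton theorem gives $\Pi(h)=0$ in $\QH_{\rm can}(F)$. To prove (2), we count the non-zero eigenvalues of $h\star$ on each isotypic component in Proposition \ref{prop:characters}.

\smallskip\noindent\emph{The trivial character.} By (1), there are $\rho-3=m(m+5)/2$ of them, and $0$ has multiplicity $3$.

\smallskip\noindent\emph{The character $\chi_a$.} Let $v$ be as in Lemma \ref{lem:string}. The class $h^{\star n}\star v$ equals $h^nv$ up to classes of smaller degree. So $v$ is a cyclic vector, and the characteristic polynomial of $h\star$ on this component divides $\Pi$. The component has dimension $m+2$, and $0$ has multiplicity at most $3$. Hence the number of non-zero eigenvalues lies between $m-1$ and $m+2$. It is divisible by $m\geq3$, so it equals $m$, and $0$ has multiplicity $2$.

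\smallskip\noindent\emph{The character $\chi_a\chi_b$.} This component has dimension $1<m$, so its eigenvalue is $0$.

\smallskip
Adding up, $\QS_F^\times$ has length $m(m+5)/2+Nm=m(3m+17)/2$, and $\QS^\circ_F$ has length $3+2N+\binom N2$. \qed

\section{Invariant Lefschetz collections}\label{sec:counter}

\begin{lemma}\label{lem:orbits}
Let $N\ge5$ be odd. Let $P$ be a permutation representation of $\Gamma$ that contains no characters other than $1,\chi_1,\dots,\chi_N$. Then $\dim P\le2\dim P^\Gamma$.
\end{lemma}

\begin{proof}
An orbit $\Gamma/\Gamma'$ contributes each character of $\Gamma/\Gamma'$ once, and these characters form a group. For $a\ne b$ the product $\chi_a\chi_b$ is not among the allowed characters. So every orbit has at most two elements. The number of orbits is $\dim P^\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $k$ be the length of the collection. By Lemma \ref{lem:perm}, $H^*(F)$ contains $P^{\oplus m}$ for a permutation representation $P$ of dimension $k$. By Proposition \ref{prop:characters}, each character $\chi_a\chi_b$ occurs in $H^*(F)$ only once. Since $m>1$, it does not occur in $P$. So Lemma \ref{lem:orbits} applies. Together with \eqref{eq:rho} it gives
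\[
k\le2\dim P^\Gamma\le2\lfloor\rho/m\rfloor=m+5+2\lfloor3/m\rfloor.
\]
This is at most $m+7$, which is smaller than $(3m+17)/2$.

By Theorem \ref{thm:ss}, Conjecture \ref{conj:KS} applies to $F$. By Theorem \ref{thm:spectrum}, it predicts an $\Aut(F)$-invariant collection of length $(3m+17)/2$. Such a collection would be $\Gamma$-invariant, so it does not exist. \qed

\subsection{Proof of Theorem \ref{thm:index}}

In this subsection $m\ge1$ is arbitrary. Choose $b\in\{0,1\}$ so that $N=m+4+b$ is odd, and put
\[
X=\bP_{Y_N}\big(\cO^{\oplus(m-1)}\oplus\cO(b)\big),
\]
the bundle of one-dimensional quotients. For $m=1$ this is the quartic del Pezzo surface $Y_5$. By Proposition \ref{prop:ss} and \eqref{eq:nu}, $\BQH(X)$ is generically semisimple. The group $\Gamma$ acts on $X$, and $H^*(X)\simeq H^*(Y_N)^{\oplus m}$. Let $h$ now denote the hyperplane class of $Y_N$. We first show that $\QS_X^\circ=\varnothing$.

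\smallskip\noindent\emph{Case $m=1$.} Here $-K_X=h$. The surface has $16$ lines, whose classes add up to $4h$. It has $10$ pencils of conics, whose classes add up to $5h$, and $16$ nets of twisted cubics. Hence
\[
h\star h=4[\mathrm{pt}]+4h+40,\qquad h\star[\mathrm{pt}]=10h+48.
\]
It follows that $(h+4)^2(h-12)=0$ in $\QH_{\rm can}(X)$, so $h$ is invertible.

\smallskip\noindent\emph{Case $m\ge2$.} Let $\xi$ be the relative hyperplane class. The classes $h$ and $\xi$ form a basis of the Picard group, their sum is ample, and $-K_X=m(h+\xi)$. So $X$ is a Fano variety of index $m$.

The variety $X$ is an intersection of two divisors of class $2h$ in a toric variety. The invariant divisors of this toric variety have classes $h$ ($N$ times), $\xi$ ($m-1$ times) and $\xi-bh$. The classes restricted from it are exactly the $\Gamma$-invariant ones, and the pairing on them is non-degenerate. Both quantum parameters have degree $m\geq2$, so the mirror transformation in Givental's theorem \cite{Gi} is trivial. The symbols of the two hypergeometric operators that annihilate the $I$-function give the relations
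\[
h^N=16h^4(\xi-bh)^b,\qquad \xi^{m-1}(\xi-bh)=1
\]
in $\QH_{\rm can}(X)$. Suppose that $\xi=-h$ at a point of $\QS_X$. The second relation gives $|h|^m=1/(1+b)$. The first then gives $|h|^m=16\cdot2^b$, a contradiction.

\smallskip
In both cases Conjecture \ref{conj:KS} predicts $k=\dim H^*(Y_N)=2N-2$. By Lemma \ref{lem:perm}, $H^*(Y_N)$ would then be a permutation representation of $\Gamma$. Proposition \ref{prop:characters} and Lemma \ref{lem:orbits} would give $2N-2\le2(N-2)$, which is false. \qed

\section{Invariant semisimplicity}\label{sec:repair}

The hypothesis of Conjecture \ref{conj:KS} allows deformations of $\QH(X)$ in all directions, including those that break the symmetry of $X$. This suggests how to correct it.

Let a finite group $G$ act on a Fano variety $X$ with $H^{\rm odd}(X)=0$. Set all quantum parameters equal to $1$ and restrict the big quantum product to the deformation directions in $H^*(X)^G$. This gives an algebra $\BQH^G(X)$ over a power series ring $\C[[t]]$, on which $G$ acts $\C[[t]]$-linearly. We say that $X$ is \textsf{$G$-semisimple} if the generic fibre of this algebra is semisimple.

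\begin{proposition}
If $X$ is $G$-semisimple and has index $m$, then the algebra of functions on $\QS^\times_X$ is isomorphic, as a representation of $G$, to $P^{\oplus m}$ for a permutation representation $P$.
\end{proposition}

\begin{proof}
Let $H_u\subset\QH_{\rm can}(X)$ be the generalized eigenspace of $-K_X$ with eigenvalue $u$. Its idempotent lifts uniquely to $\BQH^G(X)$, so the lift is $G$-invariant. The geometric generic fibre of the corresponding factor has a basis of primitive idempotents, and $G$ permutes them. This fibre has the same character as $H_u$, so $H_u$ is a permutation representation.

The action of $\mu_m$ commutes with $G$ and permutes the spaces $H_u$ with $u\neq0$ freely. We take for $P$ the sum of one space from each orbit.
\end{proof}

Under this hypothesis Lemma \ref{lem:perm} gives no obstruction. By the arguments of Section \ref{sec:counter}, none of our examples is $\Gamma$-semisimple. We propose the following replacement for Conjecture \ref{conj:KS}.

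\begin{conjecture}
Let $X$ be a $G$-semisimple Fano variety of index $m$. Then $\Db(X)$ contains a $G$-invariant exceptional collection of length $\operatorname{length}(\QS_X^\times)/m$ that extends to a rectangular Lefschetz collection.
\end{conjecture}

\end{document}
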